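\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newenvironment{demo}[1][Proof]{\noindent{\sl #1}. \ }{\hfill$\square$\bigskip}
\newtheorem{stheorem}{Theorem}[subsection]
\newtheorem{sdefin}[stheorem]{Definition}
\newtheorem{sprop}[stheorem]{Proposition}
\newtheorem{slemma}[stheorem]{Lemma}
\numberwithin{equation}{section}

\def\half{\frac12}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\D{\mathbb{D}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\br{\bar r}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1 step.}\ }

\begin{document}

\title{Backward Stochastic Differential Equations on Cartan--Hadamard
Manifolds with Unbounded Terminal Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blache solved BSDEs on a manifold inside a compact convex domain, for a drift
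pointing outward at the boundary. We remove the compactness and the boundary
condition on every Cartan--Hadamard manifold, with no lower curvature bound.
A solution exists for every terminal value in $L^p$, $p>1$. Uniqueness is
governed by a necessary and sufficient integral test on the terminal law.
Under Blache's Lipschitz condition it holds for tails $\exp(-R^2/\log R)$,
and can fail for tails $\exp(-R^2/\log^2R)$. We also show that existence is
lost if arbitrarily small positive curvatures are allowed.
\end{abstract}

\section{Introduction}

\subsection{Martingales and BSDEs on manifolds}

Fix a horizon $T>0$ and a Brownian motion $W$ in $\R^d$, $d\ge1$, with its
augmented natural filtration $(\cF_t)$. In a vector space, the martingale
ending at a given variable $U$ is obtained by conditional expectation. On a
manifold $M$, finding it is a nonlinear problem, the probabilistic
counterpart of the Dirichlet problem for harmonic maps. It was solved under
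convexity assumptions by Kendall \cite{kend90}, Picard \cite{picard} and
Darling \cite{darl95}; see \cite{emery} for the background. Blache
\cite{bl1} added a drift, which gives the equation
$$X_{t+dt}=\exp_{X_t}\big(Z_t\,dW_t+f(t,X_t,Z_t)\,dt\big),\qquad X_T=U .$$

In $\R^n$, with a Lipschitz drift, this equation is well posed for every
$U\in L^p$, $p>1$ (\cite{pp90}, \cite{bdhps}). The purpose of this article is
to determine what remains of this statement on a Cartan--Hadamard manifold,
that is, a complete simply connected Riemannian manifold of nonpositive
sectional curvature.

\subsection{Setting of the problem}

Except in Subsection \ref{parcurv}, $M$ is a Cartan--Hadamard manifold of
dimension $n\ge1$ with its Levi-Civita connection. We fix $o\in M$ and use the
global chart $\exp_o^{-1}$. If $\Gamma_{jk}$ is the vector of Christoffel
symbols and $[Z]^j$ the $j$-th row of $Z$, the equation reads
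$$(M+D)\quad\left\{\begin{array}{l}
dX_t=Z_t\,dW_t+\Big(-\half\Gamma_{jk}(X_t)([Z_t]^j|[Z_t]^k)
+f(t,X_t,Z_t)\Big)dt,\\ X_T=U.\end{array}\right.$$

Theorem 1.4.1 of \cite{bl1} gives existence and uniqueness in a compact
sublevel set of a strictly convex function which contains $U$, provided that
$f$ points outward on its boundary. It treats drifts independent of $z$ for
general connections, and drifts depending on $z$ on Cartan--Hadamard
manifolds. Blache later allowed $z$-dependent drifts in regular geodesic balls
and in small domains of general connections \cite{bl2}, and then monotone
drifts \cite{bl3}. Both papers keep the compact domain and the boundary
condition. The applications of quadratic BSDE systems to manifolds in
\cite{xz} and \cite{hr} concern bounded terminal values, and Chen and Ye
\cite{cy} work with compact targets and regular data. Without drift,
noncompact manifolds were studied by Darling \cite{darl96}.

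In the Lipschitz condition of \cite{bl1}, the constant in $x$ grows linearly
with $z$; this is what makes the condition independent of the chart. The
growth is handled there through exponential moments of $\int\|Z\|^2dt$, which
are not available for a general unbounded $U$. The difficulty is already
present in $\R^n$. The results of \cite{beh} on locally Lipschitz drifts ask
for a logarithmic growth of the constants, and the classical existence
theorems for continuous drifts are scalar \cite{lsm} or Markovian \cite{hlp}.

Section \ref{par2} contains a priori estimates. Uniqueness is proved in
Section \ref{par3} and existence in Section \ref{par4}. Section \ref{par5}
shows that our uniqueness criterion is necessary, and that the other
hypotheses cannot be dropped.

\subsection{Notations and hypotheses}

Let $\delta$ be the Riemannian distance, $r=\delta(o,\cdot)$ and
$\br=\sqrt{1+r^2}$. The Riemannian norm of a tangent vector is $|u|$. For
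$z\in\mathcal L(\R^d,T_xM)$ with columns $z^1,\dots,z^d$ we put
$\|z\|^2=\sum_i|z^i|^2$. When two points $x,x'$ are under consideration,
$\Pi$ is the parallel transport from $x$ to $x'$ along the geodesic. The
letter $C$ denotes constants which may change from line to line.

A \emph{drift} is a map $f(t,\omega,x,z)\in T_xM$, progressively measurable
in $(t,\omega)$ and continuous in $(x,z)$. For existence we only assume that,
for some $L>0$,
\begin{equation}\label{growth}
|f(t,x,z)|\le L\,(1+r(x)+\|z\|).
\end{equation}
For uniqueness we use the following condition, which implies \eqref{growth}:
$$(L_\theta)\quad\left\{\begin{array}{l}
|\Pi f(t,x,z)-f(t,x',z')|\le
L\Big(\delta(x,x')(1+\|z\|+\|z'\|)^\theta+\|\Pi z-z'\|\Big),\\[2pt]
|f(t,o,0)|\le L .\end{array}\right.$$
The case $\theta=0$ is the analogue of the Pardoux--Peng condition. The case
$\theta=1$ is the condition of \cite{bl1}, now imposed on all of $M$ and with
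an arbitrary dependence on $(t,\omega)$.

A \emph{solution} is a pair $(X,Z)$ satisfying $(M+D)$, with $X$ continuous
and adapted, $Z$ progressive and $\int_0^T\|Z\|^2dt<\infty$ a.s. It is an
\emph{$L^p$-solution} if $Z\in\cH^p$, which means
$\E(\int_0^T\|Z\|^2dt)^{p/2}<\infty$. For $p=2$ this is the integrability
required in \cite{bl1}.

\subsection{The main result}

For $0\le\theta<2$ and a probability $\mu$ on $M$, set
$$\kappa=\frac{2\theta}{2-\theta},\qquad h(R)=-\log\mu(r>R)\in[0,\infty],
\qquad I_\theta(\mu)=\int_1^\infty\frac{h(R)}{R^{1+\kappa}}\,dR .$$

\begin{stheorem}\label{main}
Let $M$ be a Cartan--Hadamard manifold, $p>1$ and $0\le\theta<2$. Let $\mu$
be a probability on $M$ with $\int r^p\,d\mu<\infty$.
\begin{itemize}
\item[(i)] If $f$ satisfies \eqref{growth} and $U$ has law $\mu$, then
$(M+D)$ has an $L^p$-solution. Every $L^p$-solution satisfies
\begin{equation}\label{apriori}
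\E\sup_t r(X_t)^p+\E\Big(\int_0^T\|Z_t\|^2dt\Big)^{p/2}
\le C(L,T,p)\,\big(1+\E\,r(U)^p\big).
\end{equation}
\item[(ii)] If moreover $f$ satisfies $(L_\theta)$ and
$I_\theta(\mu)=\infty$, the $L^p$-solution is unique. It is also stable: if
$U^k\to U$ in probability and $\sup_k\E\,r(U^k)^p<\infty$, then any
$L^p$-solutions $X^k$ ending at $U^k$ satisfy
$\sup_t\E\,\delta(X_t,X^k_t)\to0$.
\item[(iii)] If $I_\theta(\mu)<\infty$, there are a drift satisfying
$(L_\theta)$ and a variable $U$ of law $\mu$ for which $(M+D)$ has two
distinct $L^p$-solutions. If we only require $r(U)$ to have the law
$\mu\circ r^{-1}$, there is a continuum of $L^p$-solutions for a smooth
deterministic drift $f(x,z)$ which satisfies $(L_\theta)$ and does not depend
on $\mu$.
\end{itemize}
\end{stheorem}

Since $I_0(\mu)=\infty$ for every $\mu$, the $L^p$ theorem of \cite{pp90} and
\cite{bdhps} for Lipschitz drifts holds on all Cartan--Hadamard manifolds.
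Under Blache's condition the criterion is
$$\int_1^\infty\frac{-\log P(\delta(o,U)>R)}{R^3}\,dR=\infty .$$
It holds for bounded variables and for Gaussian tails, but it does not follow
from the finiteness of all exponential moments. It plays the role of
T\"acklind's condition \cite{tack} for the heat equation.

The theorem extends the Cartan--Hadamard part of Blache's theorem; we do not
treat general connections. Proposition \ref{curv} shows that (i) is false on
some complete manifolds with arbitrarily small curvatures, even for $f=0$.

\section{Preliminary results}\label{par2}

\subsection{Known results}

An \emph{It\^o process} with coefficients $(Z,b)$ is a process $X$ satisfying
the first line of $(M+D)$ with a progressive $b_t\in T_{X_t}M$ in place of
$f$. We call it \emph{controlled} if $|b|\le L(1+r(X)+\|Z\|)$. For a smooth
function $\phi$, It\^o's formula is
$$d\phi(X)=D\phi(Z\,dW)+\Big(\half\sum_i\Hess\phi\,(Z^i,Z^i)
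+D\phi(b)\Big)dt .$$
The function $\Psi=\delta^2/2$ is smooth on $M\times M$, and for
$\tilde u=(u,u')\in T_xM\times T_{x'}M$,
\begin{equation}\label{geom}
|D\Psi(\tilde u)|\le\delta(x,x')\,|\Pi u-u'|,\qquad
\Hess\Psi\,(\tilde u,\tilde u)\ge|\Pi u-u'|^2
\end{equation}
(\cite{picard}; Lemma 2.3.1 and Proposition 2.3.2 of \cite{bl1}). In
particular $\Hess(r^2/2)(u,u)\ge|u|^2$. If $\|\cdot\|_e$ is the Euclidean
norm of the chart, then for $x,x'$ in a fixed ball (Proposition 2.2.2 of
\cite{bl1})
\begin{equation}\label{transport}
\|z-z'\|_e\le C\big(\|\Pi z-z'\|+\delta(x,x')(\|z\|+\|z'\|)\big).
\end{equation}
We need the following special case of Theorem 1.4.1(ii) of \cite{bl1}. It is
obtained by taking as domain a ball so large that the drift vanishes on its
boundary.

\begin{stheorem}[Blache]\label{blache}
Let $g(x,z)\in T_xM$ be smooth with compact support, and let $\xi$ be a
bounded $\cF_t$-measurable variable in $M$. The equation on $[0,t]$ with
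drift $g$ and terminal value $\xi$ has a solution with $X$ bounded.
\end{stheorem}

\subsection{A priori estimates}

\begin{slemma}\label{energy}
If $X$ is controlled up to a stopping time $\tau\le T$ and $p>1$, then
$$\E\Big(\int_0^\tau\|Z\|^2dt\Big)^{p/2}\le
C(L,T,p)\;\E\sup_{t\le\tau}\br(X_t)^p .$$
\end{slemma}

\begin{demo}
The $dW$-coefficient of $r^2(X)/2$ has norm at most $r\|Z\|$, and its
$dt$-coefficient is at least
\begin{equation}\label{driftr}
\tfrac12\|Z\|^2-Lr(1+r+\|Z\|)\ge\tfrac14\|Z\|^2-C\br^2 .
\end{equation}
Let $J=\int_0^\tau\|Z\|^2dt$ and $S=\sup_{t\le\tau}\br(X_t)$. By stopping, we
may suppose $J$ bounded. The Burkholder--Davis--Gundy inequality gives
$$\E J^{p/2}\le C\,\E S^p+C\,\E(S^{p/2}J^{p/4})
\le C\,\E S^p+\tfrac12\E J^{p/2},$$
and the result follows.
\end{demo}

The compact domain of \cite{bl1} will be replaced by a ball whose radius
solves a scalar BSDE. Put $\beta=2L+L^2/2$.

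\begin{sdefin}
A \emph{barrier} is a continuous adapted process $Y\ge1$ such that
$dY=V\,dW-(\beta Y+L|V|)\,dt$, where $V$ is progressive and
$\int_0^T|V|^2dt<\infty$ a.s.
\end{sdefin}

\begin{slemma}\label{barrier}
If $\E\,r(U)^p<\infty$ with $p>1$, there is a barrier with $Y_T=\br(U)$,
$V\in\cH^p$ and $\E\sup_tY_t^p\le C(L,T,p)\,\E\,\br(U)^p$. Moreover there are
$C,\alpha>0$ such that
\begin{equation}\label{tail}
P\big(\sup_tY_t>3e^{\beta T}R\big)\le C\,P(r(U)>R)^\alpha,\qquad R\ge1 .
\end{equation}
\end{slemma}

\begin{demo}
The scalar equation has a Lipschitz generator, so it has a solution with the
stated integrability \cite{bdhps}. Let $Q$ be the probability under which
$W-L\int V/|V|\,dt$ is a Brownian motion (with $0/0=0$). The density $dQ/dP$
and its inverse have all moments. Hence $e^{\beta t}Y_t$ is a $Q$-martingale
and $Y_t=e^{\beta(T-t)}\E_Q(\br(U)|\cF_t)\ge1$. Since
$\br(U)\le2R+\br(U)1_{r(U)>R}$, Doob's inequality gives
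$$Q\big(\sup_tY_t>3e^{\beta T}R\big)\le\E_Q\big(\br(U)1_{r(U)>R}\big).$$
By H\"older's inequality the right side is at most $C\,P(r(U)>R)^{2\alpha}$
for some $\alpha>0$. Finally $P(A)\le C\,Q(A)^{1/2}$ for every event $A$.
\end{demo}

\begin{slemma}\label{compar}
Let $Y$ be a barrier and let $X$ be controlled on $[0,t]$, with
$\br(X_t)\le Y_t$. Suppose that $X$ is bounded, or that $Z,V\in\cH^p$ for
some $p>1$. Then $\br(X)\le Y$ on $[0,t]$.
\end{slemma}

\begin{demo}
Let $N=(D\br(Z^i))_i\in\R^d$ and $a=(\|Z\|^2-|N|^2)^{1/2}$. We have
$$\br\,\Hess\br=\Hess(r^2/2)-D\br\otimes D\br,$$
so the $dt$-coefficient of $\br(X)$ is at least
$$\frac{a^2}{2\br}-L(2\br+|N|+a)\ge-\beta\br-L|N| .$$
Thus $\Delta=\br(X)-Y$ has $dW$-coefficient $N-V$ and $dt$-coefficient at
least $-\beta\Delta-L|N-V|$. Let $Q$ be the probability under which
$W^Q=W-L\int(N-V)/|N-V|\,ds$ is a Brownian motion. Then $e^{\beta s}\Delta_s$
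is the sum of an increasing process and of $\int e^{\beta s}(N-V)\,dW^Q$. In
the first case it is bounded above, and Fatou's lemma applies. In the second
case the stochastic integral is a true $Q$-martingale. In both cases
$e^{\beta s}\Delta_s\le\E_Q(e^{\beta t}\Delta_t|\cF_s)\le0$.
\end{demo}

These three lemmas prove \eqref{apriori} for every $L^p$-solution.

\section{The uniqueness property}\label{par3}

We first estimate how fast two solutions can separate, backward in time,
while one of them stays in a ball of radius $R$. We then let $R$ vary with
time.

\subsection{An upper bound}

Assume $(L_\theta)$ with $\theta<2$, and fix $1<q<\min(p,2)$. Let $(X,Z)$ and
$(X',Z')$ be $L^p$-solutions, possibly with different terminal values. Set
$$m(t)=\E\,\delta(X_t,X'_t)^q,\qquad\delta^*=\sup_t\delta(X_t,X'_t),\qquad
r^*=\sup_tr(X_t).$$
As in the convex functions of Emery \cite{emery} and Kendall \cite{kend91},
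we multiply a power of the distance by a convex weight. What matters here is
the dependence on $R$.

\begin{sprop}\label{local}
There is $\Lambda=\Lambda(L,q,\theta)>0$ such that, for $R\ge1$ and $s\le t$,
$$m(s)\le2e^{\Lambda R^\kappa(t-s)}
\Big(m(t)+\E\big((\delta^*)^q1_{r^*>R}\big)\Big).$$
\end{sprop}

\begin{demo}
For $\ep>0$ put
$$a=(\delta^2(X,X')+\ep)^{1/2},\quad v=\frac{\|\Pi Z-Z'\|}{a},\quad
w=1+\frac{c\,r^2(X)}{2R^2},\quad c=\frac{q-1}{8q}.$$
Applying $(L_\theta)$ twice, through the point $(x',\Pi z)$, we get
\begin{equation}\label{onesided}
D\Psi\big(f(t,x,z),f(t,x',z')\big)\ge
-L\delta\big(\delta(1+2\|z\|)^\theta+\|\Pi z-z'\|\big).
\end{equation}
The function $(2\Psi+\ep)^{q/2}$ has differential $qa^{q-2}D\Psi$ and Hessian
$$qa^{q-2}\Hess\Psi-q(2-q)a^{q-4}D\Psi\otimes D\Psi .$$
By \eqref{geom} and \eqref{onesided}, the $dW$-coefficient of $a^q$ has norm
at most $qa^qv$, and its $dt$-coefficient is at least
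$$a^q\Big(\frac{q(q-1)}2v^2-qLv-qL(1+2\|Z\|)^\theta\Big)
\ge a^q\Big(\frac{q(q-1)}4v^2-C(1+\|Z\|^\theta)\Big).$$
While $r(X)\le R$ we have $1\le w\le2$. The $dW$-coefficient of $w$ then has
norm at most $c\|Z\|/R$, and by \eqref{driftr} its $dt$-coefficient is at
least $c\|Z\|^2/(4R^2)-C$. The choice of $c$ gives
$$qcv\frac{\|Z\|}{R}\le\frac{q(q-1)}4v^2+\frac{c\|Z\|^2}{8R^2},$$
which bounds the covariation term. So the $dt$-coefficient of $a^qw$ is at
least
$$a^q\Big(\frac{c\|Z\|^2}{8R^2}-C(1+\|Z\|^\theta)\Big)
\ge-\Lambda R^\kappa a^qw,$$
as one sees by minimizing over $\|Z\|$.

Let $\tau=\inf\{u\ge s:r(X_u)>R\}\wedge t$ and $A=\{r(X_s)\le R\}$. On $A$,
the process $e^{\Lambda R^\kappa u}a_u^qw_u$ is a local submartingale on
$[s,\tau]$. It is dominated by an integrable variable, by \eqref{apriori}.
Taking expectations and letting $\ep\to0$,
$$\E\big(\delta(X_s,X_s')^q1_A\big)\le2e^{\Lambda R^\kappa(t-s)}\,
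\E\big(\delta(X_\tau,X'_\tau)^q1_A\big).$$
The disjoint events $A^c$ and $A\cap\{\tau<t\}$ are contained in $\{r^*>R\}$,
which gives the result.
\end{demo}

\subsection{Uniqueness and stability}

Define the quantiles $\rho(u)=\min\{R\ge1:h(R)\ge u\}$. For $\kappa>0$,
Fubini's theorem gives $\int_0^\infty\rho(u)^{-\kappa}du=\kappa
I_\theta(\mu)$. Thus
\begin{equation}\label{quantile}
I_\theta(\mu)=\infty\iff\int_0^\infty\rho(u)^{-\kappa}\,du=\infty ,
\end{equation}
and for $\kappa=0$ both conditions always hold.

\medskip
\begin{demo}[Proof of Theorem \ref{main}(ii)]
It suffices to prove stability. Indeed the choice $U^k=U$ then gives the
uniqueness of $X$, and $X$ determines $Z$.

Let $m_k$ and $\delta_k^*$ be associated with the pair $(X,X^k)$. By
\eqref{apriori} the $\delta^*_k$ are bounded in $L^p$, so $m_k(T)\to0$. By
Lemma \ref{compar}, \eqref{tail} and H\"older's inequality, there are
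$C_1,\alpha_1>0$, independent of $k$, such that
$$\E\big((\delta_k^*)^q1_{r^*>3e^{\beta T}R}\big)\le C_1e^{-\alpha_1h(R)},
\qquad R\ge1 .$$
Put $R_j=3e^{\beta T}\rho(j\alpha_1^{-1}\log8)$ and
$d_j=(\log2)/(\Lambda R_j^\kappa)$. Since $\rho$ is nondecreasing,
\eqref{quantile} gives $\sum_jd_j=\infty$. Proposition \ref{local} with
$R=R_j$ shows that
$$m_k(t)\le C_18^{-j}\quad\Longrightarrow\quad
m_k(s)\le C_18^{-(j-1)}\ \text{ for }(t-d_j)^+\le s\le t .$$
Given $i\ge1$, choose $J$ with $d_{i+1}+\dots+d_J\ge T$. For large $k$ we
have $m_k(T)\le C_18^{-J}$. The implication, used for $j=J,\dots,i+1$, then
yields $\sup_tm_k(t)\le C_18^{-i}$. As $i$ is arbitrary, $\sup_tm_k(t)\to0$.
\end{demo}

\noindent{\bf Remark.} Only \eqref{growth} and the one-sided bound
\eqref{onesided} were used. So (ii) also holds for drifts of linear growth
which are Lipschitz in $z$ and monotone in $x$, as in \cite{bl3}.

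\medskip\noindent{\bf Example.} As in \cite{bl1}, let $B$ be a diffusion with
bounded coefficients and let $U=F(B_T)$. Suppose that
$r(F(b))^\kappa\le C(1+|b|^2)\log(2+|b|)$. Since $B_T$ has Gaussian tails,
$\rho(u)^\kappa\le Cu\log u$ for large $u$, and $I_\theta(\mu)=\infty$. For
$\theta=1$ this covers every Lipschitz map $F$.

\section{Existence results}\label{par4}

We prove the following statement. With Lemmas \ref{barrier} and \ref{energy},
it gives Theorem \ref{main}(i).

\medskip\noindent{\it If $f$ satisfies \eqref{growth} and $Y$ is a barrier
with $\br(U)\le Y_T$, then $(M+D)$ has a solution such that $\br(X)\le Y$.}

\medskip
Since uniqueness may fail, an arbitrary sequence of approximate solutions
need not converge. The proof has three parts:
\begin{enumerate}
\item Construct approximate solutions ending at any bounded variable
(Subsection \ref{par41}).
\item Select a sequence of them which converges in probability at all dyadic
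times (Subsection \ref{par42}).
\item Show that this sequence converges to a solution (Subsection
\ref{par43}).
\end{enumerate}

\subsection{Approximate solutions}\label{par41}

\begin{slemma}\label{approx}
Let $\xi$ be bounded and $\cF_t$-measurable with $\br(\xi)\le Y_t$, and let
$\ep>0$. There is a bounded controlled process $X$ on $[0,t]$ with $X_t=\xi$,
$\br(X)\le Y$ and $\E\int_0^t|b_s-f(s,X_s,Z_s)|\,ds\le\ep$.
\end{slemma}

\begin{demo}
Let $c$ be a constant with $\br(\xi)\le c$. Then $ce^{\beta(T-s)}$ is a
barrier. By Lemmas \ref{compar} and \ref{energy}, every bounded controlled
process ending at $\xi$ satisfies $\br(X)\le Y\wedge ce^{\beta T}$ and
$\E\int_0^t\|Z\|^2ds\le C$, with $C$ independent of the process.

For $N\ge1$ let $K=\{(x,z):\br(x)\le ce^{\beta T},\ \|z\|\le N\}$. Let
$\mathcal C$ be the set of smooth compactly supported maps $g(x,z)$
satisfying \eqref{growth}. Each $f(s,\omega,\cdot)$ is a uniform limit on $K$
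of elements of $\mathcal C$: multiply it by a constant slightly less than
$1$, cut off and mollify. Also, the restriction of $f$ to $K$ is a bounded
progressive process with values in a separable Banach space, so it is a limit
in $L^1(ds\otimes dP)$ of elementary processes. Replace each value of such a
process by an almost nearest element of $\mathcal C$. We obtain
$$g_s=\sum_{i,j}1_{(s_i,s_{i+1}]}(s)\,1_{A_{ij}}\,g_{ij},\qquad
\E\int_0^t\sup_K|g_s-f(s,\cdot)|\,ds\le\ep/2,$$
where $(s_i)$ is a subdivision of $[0,t]$, $(A_{ij})_j$ is a finite
$\cF_{s_i}$-measurable partition, and $g_{ij}\in\mathcal C$.

We build $X$ backward from $\xi$. Given $X_{s_{i+1}}$, apply Theorem
\ref{blache} to each $g_{ij}$, and keep that solution on
$[s_i,s_{i+1}]\times A_{ij}$. The result is bounded and controlled, and its
error is at most
$$\frac\ep2+2L\,\E\int_0^t(1+r(X)+\|Z\|)1_{\|Z\|>N}\,ds
\le\frac\ep2+\frac CN .$$
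It remains to take $N$ large.
\end{demo}

Call $X$ \emph{admissible} on $[s,T]$ if it is bounded and controlled there,
with $\br(X)\le Y$. Its \emph{defect} is the random variable
$$\mathcal D_s(X)=\delta(X_T,U)+\int_s^T|b_t-f(t,X_t,Z_t)|\,dt .$$

\subsection{A selection argument}\label{par42}

The only compactness at our disposal is conditional. Let $\xi_k$ be
$\cF_s$-measurable with $\br(\xi_k)\le Y_s$. Then
\begin{equation}\label{subseq}
\begin{array}{c}
\text{there are bounded $\cF_s$-measurable integers $k_j\ge j$}\\
\text{such that $\xi_{k_j}$ converges a.s.}
\end{array}
\end{equation}
Without the word ``bounded'' this is the measurable Bolzano--Weierstrass
lemma \cite{ks}. To get bounded indices, truncate $k_j$ at a level which it
exceeds with probability at most $2^{-j}$.

We shall shrink the sets of limit points of approximate solutions until they
become consistent with one another. A related device, based on convex hulls,
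appears in Wang's treatment \cite{wang} of a two-dimensional quadratic
system. Here we use Zorn's lemma and the classical Mittag-Leffler argument.

Let $\D=\{iT2^{-j}:j\ge0,\ 0\le i\le2^j\}$. For $t\in\D$ let $E_t$ be the
space of $\cF_t$-measurable variables $\xi$ with $\br(\xi)\le Y_t$. It is
complete and separable for the distance $\E(\delta\wedge1)$. Below, $F$ and
$G$ denote nonempty finite subsets of $\D$.

\begin{sdefin}
A \emph{system} is a family of closed sets $\cP_F\subset\prod_{t\in F}E_t$,
with $\cP_{\{T\}}=\{U\}$, such that:
\begin{itemize}
\item[(S1)] if $\eta,\eta'\in\cP_F$ and $A\in\cF_{\min F}$, the element equal
to $\eta$ on $A$ and to $\eta'$ off $A$ belongs to $\cP_F$;
\item[(S2)] if $F\subset G$, restriction maps $\cP_G$ into $\cP_F$;
\item[(S3)] if $s<\min F$, restriction maps $\cP_{F\cup\{s\}}$ onto $\cP_F$.
\end{itemize}
\end{sdefin}

All the sets of a system are nonempty: use (S3) for $F\cup\{T\}$, then (S2).

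\begin{slemma}\label{select}
For every system there is $(\eta_t)_{t\in\D}$ whose restriction to each $F$
belongs to $\cP_F$.
\end{slemma}

\begin{demo}
\step{First} We find a minimal system inside the given one. Let $(\cP^k)$ be
a decreasing sequence of systems. To see that the intersection is a system,
only (S3) needs a proof. Let $\eta\in\bigcap_k\cP^k_F$ and $s<\min F$. Choose
$\xi_k$ with $(\xi_k,\eta)\in\cP^k_{F\cup\{s\}}$, and take $k_j$ from
\eqref{subseq}. By (S1), $(\xi_{k_j},\eta)\in\cP^j_{F\cup\{s\}}$. Hence the
limit lies in every $\cP^j_{F\cup\{s\}}$.

There are countably many sets $F$, and the spaces are separable. By
Lindel\"of's property, the intersection of a totally ordered family of
systems is therefore the intersection of a decreasing sequence. So Zorn's
lemma applies, and we may suppose that $\cP$ is minimal.

\step{Second} We show that all restriction maps have dense range. Fix
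$u\in\D$, and let $\cP'_F\subset\cP_F$ be the closure of the image of
$\cP_{F\cup\{u\}}$. We claim that $\cP'$ is a system.

If $u\le\min F$, then $\cP'_F=\cP_F$ by (S3). If $u>\min F$, then
$F\cup\{u\}$ and $F$ have the same minimum. So (S1) holds in both cases.
Property (S2) follows from the continuity of restrictions.

For (S3), let $s<\min F$. If $u\le s$, the two sets concerned are unchanged.
Suppose $u>s$ and let $\eta\in\cP'_F$. Choose $\eta^k\in\cP_{F\cup\{u\}}$
whose restrictions to $F$ converge a.s.\ to $\eta$, and then $\xi_k\in E_s$
with $(\xi_k,\eta^k)\in\cP_{F\cup\{s,u\}}$. With $k_j$ from \eqref{subseq},
$(\xi_{k_j},\eta^{k_j})$ belongs to $\cP_{F\cup\{s,u\}}$ by (S1). Its
restriction to $F\cup\{s\}$ converges a.s., and the limit is an element of
$\cP'_{F\cup\{s\}}$ which extends $\eta$. This proves the claim, and
$\cP'=\cP$ by minimality.

\step{Third} Enumerate $\D$ and let $F_j$ be the set of its first $j$ points.
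By the second step we can choose successively $\eta^j\in\cP_{F_j}$ so that
$\eta_t^{j+1}$ is within $2^{-j}$ of $\eta^j_t$ for every $t\in F_j$. The
limits $\eta_t=\lim_j\eta^j_t$ exist. They have the required property by (S2)
and closedness.
\end{demo}

\begin{sprop}\label{dyadic}
There are admissible processes $X^k$ on $[0,T]$ such that
$\mathcal D_0(X^k)\to0$ in probability, and $X^k_t$ converges in probability
for every $t\in\D$.
\end{sprop}

\begin{demo}
Let $\cP_F$ be the set of limits in probability of $(X^k_t)_{t\in F}$, where
the $X^k$ are admissible on $[\min F,T]$ and $\mathcal D_{\min F}(X^k)\to0$
in probability. These sets are closed and satisfy (S1) and (S2). Replacing
$U$ by $o$ on $\{r(U)>k\}$ shows that $\cP_{\{T\}}=\{U\}$.

To check (S3), let $(X^k)$ define $\eta\in\cP_F$, and let $s<\min F$. Extend
$X^k$ to $[s,T]$ by Lemma \ref{approx} with $\ep=1/k$. After passing to a
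subsequence, $\mathcal D_s(X^k)\to0$ and $X_t^k\to\eta_t$ a.s.\ for $t\in F$.
Apply \eqref{subseq} to $\xi_k=X^k_s$. The processes $X^{k_j}$ are admissible
on $[s,T]$, and they define an element of $\cP_{F\cup\{s\}}$ extending
$\eta$.

Thus $\cP$ is a system. Take $(\eta_t)$ from Lemma \ref{select}, and let
$G_k$ be the dyadic grid of order $k$. By the definition of $\cP_{G_k}$ there
is an admissible $X^k$ on $[0,T]$ such that
$\mathcal D_0(X^k)+\sum_{t\in G_k}\delta(X^k_t,\eta_t)$ exceeds $1/k$ with
probability at most $1/k$.
\end{demo}

\subsection{Passing to the limit}\label{par43}

\begin{sprop}
The sequence of Proposition \ref{dyadic} converges, uniformly in probability,
to a solution of $(M+D)$ such that $\br(X)\le Y$.
\end{sprop}

\begin{demo}
Write $\delta_t=\delta(X^k_t,X^l_t)$. For $N>Y_0$ let
$\tau_N=\inf\{t:Y_t\ge N\}\wedge T$. Up to time $\tau_{N+1}$ the $X^k$ are
uniformly bounded, and $Z^k$ and $b^k$ are bounded in $L^2(dt\otimes dP)$ by
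Lemma \ref{energy}. For stopping times $\sigma\le\sigma'\le\tau_{N+1}$,
It\^o's formula and \eqref{geom} give
\begin{equation}\label{cauchy}
\E\,\delta_\sigma^2+\E\int_\sigma^{\sigma'}\|\Pi Z^k-Z^l\|^2dt\le
\E\,\delta_{\sigma'}^2+2\,\E\int_\sigma^{\sigma'}\delta_t(|b^k|+|b^l|)\,dt .
\end{equation}

\step{First} Take $\sigma=\inf\{t:\delta_t\ge\ep\}\wedge\tau_N$. Let $G$ be a
dyadic grid of mesh $\Delta$, let $\sigma^+$ be its first point in
$[\sigma,T]$, and put $\sigma'=\sigma^+\wedge\tau_{N+1}$. Then \eqref{cauchy}
yields
\begin{align*}
\ep^2P\Big(\sup_{t\le\tau_N}\delta_t\ge\ep\Big)\le{}&
\sum_{t\in G}\E(\delta_t^2\wedge C_N)\\
&+C_N\,P\big(\tau_{N+1}<(\tau_N+\Delta)\wedge T\big)+C_N\sqrt\Delta .
\end{align*}
The sum tends to $0$ as $k,l\to\infty$. The other two terms do not depend on
$k,l$, and they tend to $0$ with $\Delta$ because $Y$ is continuous. Almost
surely $\tau_N=T$ for large $N$. So $X^k$ converges uniformly in probability
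to a continuous adapted process $X$, with $X_T=U$ and $\br(X)\le Y$.

\step{Second} Now \eqref{cauchy} with $\sigma=0$ and $\sigma'=\tau_N$ shows
that $\int_0^T\|\Pi Z^k-Z^l\|^2dt\to0$ in probability. The variables
$\int_0^T\|Z^k\|^2dt$ are bounded in probability. By \eqref{transport}, there
is a progressive $Z$ with $\int_0^T\|Z^k-Z\|_e^2\,dt\to0$ in probability, so
the stochastic integrals converge in the chart. Along a subsequence, almost
surely, $X^k\to X$ uniformly and $Z^k\to Z$ in $L^2(0,T)$. The Christoffel
terms then converge in $L^1(0,T)$. So does $f(t,X^k,Z^k)$, by continuity and
\eqref{growth}. Since the defects tend to $0$, the pair $(X,Z)$ solves
$(M+D)$.
\end{demo}

\section{Optimality of the hypotheses}\label{par5}

The counterexamples to uniqueness are built forward in time: two solutions
start apart and are made to meet before $T$.

\subsection{Two solutions on a geodesic}

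Let $0<\theta\le2$, and for $k\ge1$ put
$$\la_k=16^k,\qquad\ell_k=\la_k^{\theta-1},\qquad
R_k=\pi\la_k^{1-\theta/2}.$$
Choose a smooth $\psi:\R\to[0,1]$, supported in $(1/2,2)$ and equal to $1$ on
$[3/4,5/4]$. Choose a smooth $2$-periodic $a:\R\to[-1,1]$ with $a(y)=-y$ for
$|y|\le3/4$. Define
$$A(s,\zeta)=\sum_{k\ge1}\ \sum_{\iota=0,1}
\psi\Big(\frac{|\zeta|}{4^\iota\la_k}\Big)\,a(\ell_ks-\iota).$$
At most one term is nonzero. So $A$ is smooth, vanishes for $|\zeta|\le1$,
and satisfies $|A|\le1$, $|\zeta\,\partial_\zeta A|\le C$ and
$|\zeta\,\partial_sA|\le C|\zeta|^\theta$. For a unit vector $e\in T_oM$ set
$$f_e(x,z)=A\big((\exp_o^{-1}x\,|\,e),\,|z^1|\big)\,z^1 .$$
The map $\exp_o^{-1}$ is $1$-Lipschitz and $\Pi$ is a linear isometry. Hence
$$|\Pi f_e(x,z)-f_e(x',\Pi z)|\le C\delta(x,x')\|z\|^\theta .$$
Moreover $f_e(x',\cdot)$ is uniformly Lipschitz. Thus the smooth drift $f_e$
satisfies $(L_\theta)$, with a constant independent of $e$.

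Let $\gamma_e(s)=\exp_o(se)$. If a real process $S$ satisfies
\begin{equation}\label{scalar}
dS_t=\zeta_t\big(dW^1_t+A(S_t,\zeta_t)\,dt\big)
\end{equation}
for some $\zeta$, then $X=\gamma_e(S)$ and
$Z=(\zeta\dot\gamma_e(S),0,\dots,0)$ satisfy the first line of $(M+D)$ with
drift $f_e$. Likewise, $dS=\zeta\,dW^1$ corresponds to the drift $0$.

We shall often use the following observation. On an interval $[t_0,t_1)$,
take $\zeta_t=(t_1-t)^{-1/2}$ in either equation. After a Girsanov
transformation with bounded kernel, $S$ is a Brownian motion run with an
infinite clock. So it leaves every bounded interval strictly before $t_1$. We
then say that $S$ is \emph{run fast}, and we stop it at the exit time.

\begin{slemma}\label{stage}
Let $I$ be an open interval of length $2R_k$, and let
$$\varphi(s)=\sin\frac{\pi(s-\inf I)}{2R_k},\qquad
t_1=t_0+u\la_k^{-\theta}\le T .$$
Let $S_{t_0}\in I$ and $\eta_{t_0}$ be $\cF_{t_0}$-measurable, with
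$|\eta_{t_0}|\le1/(12\la_k)$. These variables extend to continuous adapted
processes on $[t_0,t_1]$, stopped when $S$ reaches $\partial I$, such that:
\begin{itemize}
\item[(a)] $S$ and $S'=S+\eta\varphi(S)$ both satisfy \eqref{scalar}, with
bounded coefficients $\zeta$ and $\zeta'$, and $S$ does not depend on
$\eta_{t_0}$;
\item[(b)] $|\eta|$ is nonincreasing, and
$|\eta_{t_1}|\le e^{-u/4}|\eta_{t_0}|$ on $\{S_{t_1}\in I\}$;
\item[(c)] $P(S_{t_1}\in I\,|\,\cF_{t_0})\le2e^{4T-u/40}$.
\end{itemize}
In particular $S'=S$ once $S$ has reached $\partial I$.
\end{slemma}

\begin{demo}
We drop the index $k$. Choose an integer $i$ nearest to $\ell S$, and let
$\iota\in\{0,1\}$ be its parity. Solve \eqref{scalar} with the constant
$\zeta=4^\iota\la$ until $|\ell S-i|=2/3$, and then repeat. Each of these
equations has a Lipschitz drift. The coefficients are bounded and $\ell S$
moves by at least $1/6$ between switches, so the switching times do not
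accumulate. This defines $S$, which we stop on $\partial I$.

Up to that time, let $\eta$ solve
$$\dot\eta=-\ell\zeta\eta\Big(1+\eta\varphi'(S)-\frac{\zeta}{8\la}\Big).$$
As long as $|\eta|\le1/2$ we have $|\eta\varphi'|\le1/4$, and the bracket is
at least $1/4$. Since $\ell\zeta\ge\la^\theta$, this proves (b).

Put $\zeta'=(1+\eta\varphi'(S))\zeta$. Then $\zeta'/\zeta\in[3/4,5/4]$ and
$|\ell S'-i|\le2/3+1/12=3/4$. Therefore
$A(S',\zeta')-A(S,\zeta)=-\ell\eta\varphi(S)$. As
$\varphi''=-\ell\varphi/(4\la)$, It\^o's formula gives
\begin{align*}
dS'&=\zeta'\big(dW^1+A(S,\zeta)\,dt\big)
+\Big(\dot\eta-\frac{\ell\zeta^2}{8\la}\eta\Big)\varphi(S)\,dt\\
&=\zeta'\big(dW^1+A(S',\zeta')\,dt\big),
\end{align*}
which is (a).

Finally let $\phi(s)=\cos((s-s_0)/R)$, where $s_0$ is the centre of $I$, so
that $1/2\le\phi\le1$ on $I$. With $v=\zeta/R$ we have
$v^2\ge\la^\theta/\pi^2$. Before the exit time, the $dt$-coefficient of
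$\phi(S)$ is at most
$$\phi\,(-v^2/2+2v)\le\phi\,(4-v^2/4)\le\phi\,(4-\la^\theta/40).$$
So $e^{(\la^\theta/40-4)t}\phi(S_t)$, stopped at the exit time, is a
supermartingale. This gives (c).
\end{demo}

\subsection{Nonuniqueness for a deterministic drift}\label{par52}

In this subsection and the next, $0<\theta<2$ and $I_\theta(\mu)<\infty$.
Then $h$ is finite and nondecreasing. Since $(R_k)$ is geometric and
$R_k^\kappa=\pi^\kappa\la_k^\theta$,
\begin{equation}\label{summable}
\sum_k\big(h(2R_{k+1})+k\big)\la_k^{-\theta}<\infty .
\end{equation}

\begin{demo}[Proof of the second assertion of Theorem \ref{main}(iii)]
We take $f=f_e$ for a fixed $e$. Let $u_k=40(h(R_{k+1})+4T+1)$. By
\eqref{summable}, there is $k_0$ such that consecutive intervals of lengths
$u_k\la_k^{-\theta}$, $k\ge k_0$, starting at $T/4$, fit into $[T/4,T/2]$.
Call them stages.

\step{First} Let $B=b_0+W^1$, absorbed at $0$ and at $1/(12\la_{k_0})$.
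Choose $b_0>0$ so small that $G_{k_0}=\{B_{T/4}>0\}$ has probability at most
$\mu(r>R_{k_0})$. On $[0,T/4]$ put $S=0$ and $S'=cB$, where $c\in[0,1]$. Both
satisfy \eqref{scalar}, because $A=0$ for $|\zeta|\le1$.

\step{Second} On $G_k$, apply Lemma \ref{stage} during stage $k$ with
$I=(-R_k,R_k)$, and write $\varphi_k$ for its function $\varphi$. Let
$G_{k+1}\subset G_k$ be the event that $S$ is still in $I$ at the end. Off
$G_k$, the two processes are equal and we keep them constant. At the change
of stage, $\eta$ must be multiplied by
$\varphi_k(S)/\varphi_{k+1}(S)\le1$ to keep $S'$ continuous. Since
$e^{-u_k/4}<1/16$, the hypothesis on $\eta$ is preserved.

By (c), $P(G_k)\le\mu(r>R_k)$ for all $k\ge k_0$. So a.s.\ only finitely many
stages are used, and $S_{T/2}=S'_{T/2}$. Given $R\ge0$, let $k\ge k_0$ be the
first index with $R_k>R$. Then
$$P(|S_{T/2}|>R)=P(G_k)\le\mu(r>R).$$

\step{Third} Keep $S=S'$ constant on $[T/2,3T/4]$. By the last inequality, a
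quantile coupling, randomized with $W_{3T/4}-W_{T/2}$, gives an
$\cF_{3T/4}$-measurable $\xi\ge|S_{T/2}|$ of law $\mu\circ r^{-1}$. On
$[3T/4,T]$ run $S=S'$ fast until $|S|=\xi$, and put $U=\gamma_e(S_T)$.

Then $r(U)=\xi$, and $U$ does not depend on $c$. We have $|S'|\le\xi+1$ at
all times. By Lemma \ref{energy}, $\gamma_e(S')$ is an $L^p$-solution for
each $c\in[0,1]$. Its initial value is $\gamma_e(cb_0)$, so these solutions
are distinct.
\end{demo}

\noindent{\bf Remark.} For $\theta=2$ we have $R_k=\pi$. Perform the first
two steps with $u_k=40(k+4T+1)$ and any small $b_0>0$, and stay constant
afterwards. This gives a continuum of bounded solutions with the same
terminal value. So no tail condition gives uniqueness under $(L_2)$. The
range $p>1$ cannot be enlarged either: for $M=\R$ and $f=0$, an integrable
variable need not be the terminal value of an $H^1$ martingale.

\subsection{Nonuniqueness for a prescribed terminal law}

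The mass of $\mu$ may lie in different directions at different distances. We
therefore change geodesics between stages. This is done near $o$, where the
geometry is bounded.

\medskip
\begin{demo}[Proof of the first assertion of Theorem \ref{main}(iii)]
We build the drift together with two processes. The drift is zero, and a
process is constant, unless we say otherwise. Put
$$\ep_k=\la_k^{-4},\quad\mu_k=\mu(\cdot\,|\,r>2R_k),\quad
u_k=40\big(h(2R_{k+1})+4T+3k+6\big).$$
By \eqref{summable} there is $k_0\ge1$ such that consecutive rounds of
lengths $4\ep_k+u_k\la_k^{-\theta}$, $k\ge k_0$, starting at $T/4$, fit into
$[T/4,T/2]$. Round $k$ will take place on an event $G_k$ with
\begin{equation}\label{Gk}
P(G_k)\le2^{-k-1}\mu(r>2R_k).
\end{equation}
At its beginning, one process is at $o$ and the other at a point $x$ with
$r(x)\le\ep_k^2$. To start, take $G_{k_0}\in\cF_{T/4}$ with equality in
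\eqref{Gk}, and a fixed such $x\ne o$.

\step{First} Round $k$ has five parts. The fourth has length
$u_k\la_k^{-\theta}$, and each of the others has length $\ep_k$.
\begin{enumerate}
\item Use the increments of $W$ to draw a point $y_k$ of law $\mu_k$,
independent of the past. Let $e_k$ be its direction from $o$, and
$\gamma_k=\gamma_{e_k}$.
\item Run the process sitting at $o$ fast along $\gamma_k$, until it reaches
$\gamma_k(\pm\ep_k)$.
\item Take as drift the vector field written
$-\ep_k^{-1}\chi(r(\cdot)/\ep_k)\,x$ in the chart. Here $\chi$ is a fixed
smooth function, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. This
field is supported in the unit ball and is bounded there in $C^1$, uniformly
in $k$ and $x$. So it satisfies $(L_0)$ with a uniform constant. It brings
the process at $x$ to $o$, and does not move the other one.
\item Take the drift $f_{e_k}$, and apply Lemma \ref{stage} on $\gamma_k$
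with $I=(-1,2R_k-1)$, $S=0$ and $S'=\pm\ep_k$. This is allowed because
$\varphi(0)\ge1/R_k$, so that $|\eta|\le\ep_kR_k\le1/(12\la_k)$.
\item If $S$ is still in $I$, let $s_*$ be an endpoint of $I$ such that $S$
lies between $0$ and $s_*$. With zero drift, run $S$ fast until it reaches
$0$ or $s_*$. Keep the ratio $(S'-S)/(s_*-S)$ constant, so that $S'$ is a
local martingale too. Let $G_{k+1}$ be the event that $S$ ends at $0$.
\end{enumerate}
Since $\varphi(s)\le\pi|s_*-s|/(2R_k)$, on $G_{k+1}$ we end with
$|S'|\le\pi|\eta|\le e^{-u_k/4}\le\ep_{k+1}^2$. So the next round can start.
Lemma \ref{stage}(c) gives \eqref{Gk} for $k+1$. In particular a.s.\ only
finitely many rounds take place. On $G_k\setminus G_{k+1}$, the two processes
have met at $\gamma_k(-1)$ or at $\gamma_k(2R_k-1)$, and from then on they
move together.

\step{Second} Fix a ball $\mathcal B$ centred at $o$, of radius larger than
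$1$, with $\mu(\mathcal B)\ge1/2$. Divide $[T/2,T]$ into three equal parts,
and work on $G_k\setminus G_{k+1}$. In the first part, run fast along
$\gamma_k$ until $\gamma_k(-1)$ or $y_k$ is reached. In the second, draw a
point $y$ of law $\mu(\cdot\,|\,\mathcal B)$, independent of the past. In the
third, if the processes are at $\gamma_k(-1)$, move them to $y$ by a drift
which is constant in the chart on $\mathcal B$ and is multiplied by a fixed
smooth cut-off. This drift again satisfies $(L_0)$ with a uniform constant.

Let $U$ be the final position on $G_{k_0}$. For every Borel set $H$,
\eqref{Gk} gives
$$P(G_{k_0},\,U\in H)\le2P(G_{k_0})\mu(H)+\sum_{k\ge k_0}P(G_k)\mu_k(H)
\le\mu(H).$$
As $\cF_{T/4}$ has no atoms, we can define $U$ off $G_{k_0}$ as an
$\cF_{T/4}$-measurable variable carrying the remaining mass. Then $U$ has law
$\mu$. Off $G_{k_0}$, let both processes equal $U$ on $[T/4,T]$. Finally,
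extend both processes to $[0,T/4]$, with zero drift, by Theorem
\ref{main}(i).

\step{Third} The drift so defined is progressive and satisfies $(L_\theta)$.
The two processes solve $(M+D)$, and they differ at time $T/4$ on $G_{k_0}$.
On this event and after $T/4$, their distance to $o$ is at most
$C+\sup_k1_{G_k}r(y_k)$. By \eqref{Gk},
$\sum_k\E(1_{G_k}r(y_k)^p)\le\int r^pd\mu$. So both are $L^p$-solutions, by
Lemma \ref{energy}.
\end{demo}

\subsection{The curvature assumption}\label{parcurv}

One may ask whether existence holds on every complete manifold. The answer is
negative, already for martingales.

\begin{sprop}\label{curv}
For every $K>0$ there are a complete metric on $\R^3$ with sectional
curvatures in $[-K,K]$, and a variable $U$ with
$r(U)\le C(1+|W^1_{T/2}|)$, such that $(M+D)$ with $f=0$ has no solution
with $Z\in\cH^1$.
\end{sprop}

\begin{demo}
Multiplying a metric by a constant does not change its martingales. So it
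suffices to obtain bounded curvatures.

\step{First} Let $\ep(s)=\exp(-\exp(e^s))$. Let $\chi$ be a smooth convex
function with $\chi(y)=0$ for $y\le-1$ and $\chi(y)=y$ for $y\ge1$. In
cylindrical coordinates $(s,\rho,\vartheta)$ consider the metric
$$ds^2+d\rho^2+\phi^2d\vartheta^2,\qquad
\phi(s,\rho)=\int_0^\rho\ep(s)\,\chi\Big(\frac{\cos v}{\ep(s)}\Big)dv .$$
In the region $\mathcal R=\{\rho\le\arccos\ep(s)\}$, which contains
$\{\rho\le1\}$, we have $\phi=\sin\rho$. There the metric is the product of a
line and the unit sphere; in particular it is smooth on the axis. The ratio
$\phi/\rho$ is bounded above and away from zero, so the metric is complete.
Since $\ep'$, $\ep''$ and $\ep'^2/\ep$ are bounded, the second derivatives of
$\phi$ are $O(\phi)$ for $\rho\ge1$. Hence the curvatures are bounded.

The function $\chi(y)-y\chi'(y)$ vanishes for $|y|\ge1$ and has derivative
$-y\chi''(y)$, so it is nonnegative. It follows that $\partial_s\phi\le0$,
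while $\partial_\rho\phi\ge0$. Now
$\Hess s=\phi\,\partial_s\phi\,d\vartheta^2$ and
$\Hess\rho=\phi\,\partial_\rho\phi\,d\vartheta^2$. Therefore $-s$ and
$\sqrt{1+\rho^2}$ are smooth, convex and Lipschitz.

\step{Second} Let $N=|W^1_{T/2}|$ and
$\sigma^2=\frac4T\log\frac1{2\ep(N)}$. On $[T/2,T]$ define
$\rho_t\in(0,\pi/2)$ and $\vartheta_t$ by
$$\cos\rho_t=\tfrac12e^{-\sigma^2(t-T/2)/2},\qquad
\vartheta_t=\int_{T/2}^t\frac{\sigma}{\sin\rho_v}\,dW^1_v .$$
Then $d\rho_t=\half\sigma^2\cot\rho_t\,dt$, so $(\rho_t,\vartheta_t)$ is a
martingale on the unit sphere. It satisfies $\cos\rho_T=\ep(N)$, and its
Riemannian quadratic variation is $\sigma^2T/2$. Put
$U=(N,\rho_T,\vartheta_T)$. If $o$ is the origin, $r(U)\le N+\pi/2$.

Suppose that $X$ is a martingale ending at $U$, with $Z\in\cH^1$. Smooth
convex Lipschitz functions of $X$ are then submartingales. As $N$ and
$\rho_T$ are $\cF_{T/2}$-measurable, we get $s(X_t)\ge N$ and
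$\rho(X_t)\le\rho_T$ for $t\ge T/2$. So $X$ stays in $\mathcal R$ after
$T/2$, and its last two coordinates form a martingale on the unit sphere.

In a closed spherical cap of radius less than $\pi/2$, a martingale is
determined by its terminal value (\cite{kend90}, \cite{kend91}). Applying
this on each event $\{N\le j\}$, we see that these two coordinates equal
$(\rho_t,\vartheta_t)$. Consequently
$$\int_0^T\|Z_t\|^2dt\ge\sigma^2T/2=2\exp(e^N)-2\log2 .$$
The square root of the right side is not integrable, a contradiction.
\end{demo}

\end{document}
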